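\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand\Pic{{\mathrm{Pic}}}
\newcommand\Eff{{\mathrm{Eff}}}
\newcommand\Nef{{\mathrm{Nef}}}
\newcommand\SAmp{{\mathrm{SAmp}}}
\newcommand\Aut{{\mathrm{Aut}}}
\newcommand\PP{{\mathbb{P}}}
\newcommand\CC{{\mathbb{C}}}
\newcommand\QQ{{\mathbb{Q}}}
\newcommand\ZZ{{\mathbb{Z}}}
\newcommand\OO{{\mathcal{O}}}
\newcommand\NN{{\mathcal{N}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}


\title[Deformations of Mori dream surfaces with $p_g=0$]{Deformations of Mori dream surfaces \\ of general type with $p_g=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1\le K^2\le 7$ we construct two deformation equivalent minimal surfaces of general type with $p_g=0$, exactly one of which is a Mori dream space. Consequently, minimal surfaces of general type with $p_g=0$ that are not Mori dream spaces exist precisely for $1\le K^2\le 8$. For $K^2=6$ and $7$ we give families in which both kinds of surfaces are dense. Some of the surfaces with $K^2=6$ contain infinitely many negative curves. We also show that the classical Godeaux surface is not a Mori dream space.
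\end{abstract}
\maketitle

\section{Introduction}

A smooth projective surface with $q=0$ is a Mori dream space if its Cox ring is finitely generated \cite{HK}. Equivalently, its effective cone is rational polyhedral and all its nef divisors are semiample. Del Pezzo surfaces have this property, and Keum and Lee \cite{KL} asked when minimal surfaces of general type with $p_g=0$ have it. Such surfaces satisfy $1\le K^2\le 9$. The main theorem of \cite{KL} gives Mori dream examples for $2\le K^2\le 9$, among them all Burniat surfaces and two families with $K^2=7$. Frapporti and Lee \cite{FL} added the surfaces isogenous to a product of mixed type.

No minimal example that is not a Mori dream space was known to Keum and Lee. Since then, Cascini, Catanese, Chen and Keum \cite[Theorem 1.1]{CCCK} have shown that the fake quadrics of Shavel type, which have $K^2=8$, are not Mori dream spaces. Fallucca, Pignatelli and Polizzi \cite{FPP} have proved the same for the Craighero--Gattazzo surface, which has $K^2=1$. These results leave the following question.

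\begin{question}
For which values of $K^2$ do both kinds of minimal surfaces of general type with $p_g=0$ occur? Can they occur in the same connected component of the moduli space?
\end{question}

We answer the first part for all values of $K^2$, and the second for all $K^2\ne 8$.

\begin{theorem}\label{Main}
For every $1\le k\le 7$ there are deformation equivalent minimal surfaces $X$, $X'$ of general type with $p_g=0$ and $K^2=k$ such that $X$ is a Mori dream surface and $X'$ is not. One can take the following pairs.
\begin{enumerate}
\item $k=7$: two bidouble coverings of rational surfaces with eight nodes.
\item $k=6$: two bidouble coverings of rational surfaces with six nodes.
\item $k=5$: a bidouble covering of a weak del Pezzo surface of degree one with four nodes, and a small deformation of it.
\item $k=2,3,4$: any Burniat surface $($of nodal type if $k=4)$, and a small deformation of it.
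\item $k=1$: a Godeaux surface whose canonical model has an $E_8$ point, and the classical Godeaux surface.
\end{enumerate}
For $k\le 6$ the cone $\overline{\Eff}(X')$ is not polyhedral. For $k=7$ the cone $\Eff(X')$ is rational polyhedral, but $\Nef(X')\neq\SAmp(X')$.
\end{theorem}

Case (5) answers the questions on Godeaux surfaces in \cite[\S 7.2]{KL}. For $K^2=8$ both kinds occur by \cite{KL,CCCK}, and the surfaces with $K^2=9$ have Picard number one. So we obtain the exact ranges.

\begin{corollary}\label{range}
Among minimal surfaces of general type with $p_g=0$ and $K^2=k$, a Mori dream surface exists if and only if $1\le k\le 9$, and a surface which is not a Mori dream surface exists if and only if $1\le k\le 8$.
\end{corollary}

In the first two cases of Theorem \ref{Main}, finite generation is decided by a torsion condition.

\begin{theorem}\label{dense}
Let $k\in\{6,7\}$ and let $C$ be an elliptic curve. There are an open disc $U\subset C$ and a smooth family $(X_x)_{x\in U}$ of minimal surfaces of general type with $p_g=0$ and $K^2=k$ such that $X_x$ is a Mori dream surface if and only if $x$ is a torsion point. In particular, the Mori dream surfaces do not form a constructible subset of the Gieseker moduli space.
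\end{theorem}

We also describe the negative curves on some of these surfaces. As in \cite{KL}, the symbol $m(a,b)$ stands for $m$ curves of self-intersection $a$ and arithmetic genus $b$.

\begin{theorem}[Negative curves]\label{negative}\leavevmode
\begin{enumerate}
\item For $k=7$, the negative curves on every $X_x$ are $(-1,1)$, $(-1,2)$, $(-1,3)$, $(-4,2)$.
\item For $k=6$, the surface $X_x$ has infinitely many negative curves if $x$ is not torsion. For torsion $x$ their number is finite, but it is not bounded independently of $x$.
\item The negative curves on the Mori dream Godeaux surface of Theorem \ref{Main} are $(-1,1)$, $8(-2,0)$.
\end{enumerate}
\end{theorem}

The constructions draw on earlier work, and we do not claim that the surfaces themselves are new. The branch configuration for $K^2=7$ is taken from Rito \cite{Ri2} and Chen--Shin \cite{CS}. We rebuild it from an elliptic curve, which makes the torsion condition visible. The surfaces with $K^2=6$ specialize a construction of Chen \cite{Ch}, whose weak del Pezzo surface is also the base of our example with $K^2=5$ (see \cite{Ri1} for related bidouble planes). The change of branch divisors in Section \ref{sec:25} is the one that Bauer and Catanese \cite{BC} used to define extended Burniat surfaces. We show that it destroys finite generation, using a criterion from \cite{FPP}. The use of non-torsion line bundles to obstruct semiampleness goes back to Zariski. A family of surfaces which are Mori dream spaces exactly over the roots of unity appears in \cite{LN}.

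\bigskip

{\bf Notations.} The ground field is $\CC$. We write $\sim$ for linear and $\equiv$ for numerical equivalence, and $\rho(X)$ for the dimension of the real N\'eron--Severi space $N^1(X)$. The effective, nef and semiample cones are $\Eff(X)$, $\Nef(X)$ and $\SAmp(X)$. A negative curve is an integral curve of negative self-intersection. A $(-n)$-curve is a smooth rational curve of self-intersection $-n$, and a nodal curve is a $(-2)$-curve.

\section{Preliminaries}

\subsection{Mori dream surfaces}

We use the following known results.

\begin{theorem}\label{known}
Let $X$ be a normal $\QQ$-factorial projective surface with finitely generated class group.
\begin{enumerate}
\item \cite[Corollary 2.6]{AHL} $X$ is a Mori dream surface if and only if $\Eff(X)$ is rational polyhedral and $\Nef(X)=\SAmp(X)$.
\item \cite[Theorem 1.1]{Ok} If a Mori dream space has a surjective morphism to $X$, then $X$ is a Mori dream surface.
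\item \cite[Corollary 5.1]{To} Suppose that $X$ is smooth and rational, and that $(X,\Delta)$ is a klt pair with $K_X+\Delta\equiv0$. Then $X$ is a Mori dream surface if and only if $\Aut(X)$ has finite image in $\mathrm{GL}(N^1(X))$.
\item \cite[Theorem A]{FPP} Suppose that $X$ is smooth and $\overline{\Eff}(X)$ is polyhedral. Consider a fibration of $X$ over a curve, with connected fibres, whose fibre over $s$ has $n_s$ irreducible components. Then $\rho(X)=2+\sum_s(n_s-1)$.
\end{enumerate}
\end{theorem}

By Zariski's lemma, the equality in (4) says that the components of the fibres and one ample class span $N^1(X)$. We also recall that weak del Pezzo surfaces are Mori dream surfaces.

The next lemma is the criterion of \cite[\S 2.3]{KL}. We include the proof because our coverings need not be flat.

\begin{lemma}\label{finite}
Let $\pi:X\to Y$ be a finite surjective morphism of surfaces as in Theorem \ref{known}, with $\rho(X)=\rho(Y)$. Then $\pi^*$ identifies the effective, nef and semiample cones, and $\pi$ induces a bijection of negative curves. In particular, $X$ is a Mori dream surface if and only if $Y$ is.
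\end{lemma}
\begin{proof}
The maps $\pi^*$ and $\pi_*/\deg\pi$ are inverse to each other and preserve effective classes. So the effective cones correspond, and by duality so do the nef cones. A divisor on $Y$ is semiample if and only if its pull-back is, as one sees by taking norms of sections. Finally, every component of the preimage of an integral curve $B$ is numerically a positive multiple of $\pi^*B$. It is therefore negative exactly when $B$ is. In that case there is only one component, since distinct curves have nonnegative intersection.
\end{proof}

\subsection{Bidouble coverings}\label{sec:bidouble}

We refer to \cite{Ca,Pa} for the following facts. Let $V$ be a smooth rational surface. Let $D_1,D_2,D_3$ be nonzero smooth divisors on $V$ without common components such that
$$D_1\cap D_2\cap D_3=\emptyset,\qquad D_j+D_k\sim 2L_i\quad\text{for }\{i,j,k\}=\{1,2,3\}.$$
They define a normal covering of $V$ with group $G=\{1,\gamma_1,\gamma_2,\gamma_3\}\cong(\ZZ/2\ZZ)^2$, branched along $D=D_1+D_2+D_3$, with inertia $\gamma_i$ along $D_i$. It has an $A_{m-1}$ singularity over each point where two branches of $D$ have contact of order $m\ge 2$, and is smooth elsewhere. Its geometric genus is $\sum_i h^0(K_V+L_i)$.

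Let $\NN$ be a sum of $n\geq 0$ nodal curves, each of which is a connected component of $D$. Two disjoint $(-1)$-curves lie over each of them. Contracting these curves and $\NN$, we get a finite morphism $X\to Y=X/G$, where $Y$ has $n$ nodes. We call $X$ the surface associated with $(V,D_i,\NN)$. The divisor
$$M=2K_V+D-\NN$$
descends to $Y$ and pulls back to $2K_X$.

\begin{lemma}\label{cover}
Suppose that $M$ is nef, $M^2=K_V^2+n>0$, and $|K_V+L_i|=\emptyset$ for all $i$. Then $D$ has normal crossings, $X$ is a smooth minimal surface of general type with $p_g=0$ and $K_X^2=M^2$, and $\rho(X)=\rho(Y)$.
\end{lemma}
\begin{proof}
The minimal resolution $\widetilde X$ of $X$ has $p_g=0$ and a nef canonical divisor of square $M^2>0$. So it is minimal of general type and has $q=0$. Noether's formula gives
$$\rho(\widetilde X)=10-M^2=\rho(V)-n=\rho(Y)\le\rho(X).$$
Hence $\widetilde X=X$, and the assertions follow.
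\end{proof}

\subsection{Rational surfaces with eight nodal curves}\label{sec:W}

The following surfaces are standard (compare \cite{DMP}). Let $C$ be an elliptic curve, let $l\in C\setminus\{0\}$, and put $L=\OO_C((l)-(0))$. Let $Z\to C$ be the ruled surface that completes the total space of $L$, with zero section $Z_0$ and section at infinity $Z_\infty$.

Choose a trivialization $\langle\ ,\ \rangle$ of $L\otimes(-1)^*L$. It is symmetric, as one checks over the origin. Sending $v\in L_z$ to the vector $v'\in L_{-z}$ with $\langle v,v'\rangle=1$ defines an involution $\iota$ of $Z$ which exchanges $Z_0$ and $Z_\infty$. It has eight fixed points, namely a pair $\pm v$ over each $2$-torsion point of $C$.

Let $W=W(C,l)$ be the minimal resolution of $Z/\iota$. It has a conic bundle $|\Phi|$ over $C/\pm1\cong\PP^1$, with four singular fibres
$$2e_i+P_i,\qquad P_i=N_i+N_i',\qquad 1\le i\le 4.$$
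Here $N_i,N_i'$ are the eight exceptional nodal curves, and $e_i$ is a $(-1)$-curve with $e_iN_i=e_iN_i'=1$. So $W$ is rational, $K_W^2=0$, and each $P_i+P_j$ is divisible by two in the torsion-free group $\Pic(W)$. The image $T\cong C$ of $Z_0$ is a nef anticanonical curve, and
$$T^2=TN_i=TN_i'=0,\qquad Te_i=1,\qquad T\Phi=2.$$

\begin{lemma}\label{nontorsion}
Suppose that $l$ is not torsion. Let $R$ be a divisor on $W$ with $TR=1$ and $RN_i,RN_i'\ge0$ for all $i$. If $R^2<-1$, then $|R|=\emptyset$. If $R^2=-1$, then $|R|$ consists of a $(-1)$-curve.
\end{lemma}
\begin{proof}
A curve in $Z\setminus(Z_0\cup Z_\infty)$ of degree $d$ over $C$ would trivialize $L^d$, by multiplying its points in each fibre. So $T$ and the eight nodal curves are the only integral curves orthogonal to $T$. A member of $|R|$ therefore has the form $R_0+mT+P$, where $R_0$ is integral, $m\ge 0$, and $P\geq 0$ is supported on the nodal curves. By adjunction,
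$$-1\le R_0^2=R^2-2m-2RP+P^2\le R^2,$$
and the last inequality is strict unless $m=0$ and $P=0$. It remains to see that $|R|\neq\emptyset$ if $R^2=-1$. In this case $\chi(R)=1$, and $h^2(R)=0$ because $T(K_W-R)<0$.
\end{proof}

If $l$ has finite order $m$, a trivialization of $L^m$ gives a morphism $\psi:Z\to\PP^1$, $v\mapsto v^m$. We scale it so that $\psi\circ\iota=1/\psi$. Then $\psi+1/\psi$ defines an elliptic fibration of $W$ which has $mT$ as a fibre.

\begin{lemma}\label{torsion}
If $l$ is torsion, then $W$ is a Mori dream surface.
\end{lemma}
\begin{proof}
Let $F,F'$ be general fibres of this fibration and put $\Delta=(F+F')/(2m)$. Then $(W,\Delta)$ is klt and $K_W+\Delta\equiv0$. All nodal curves of $W$ lie in singular fibres, so there are finitely many of them. Hence a subgroup of finite index in $\Aut(W)$ fixes the classes $T,N_i,N_i'$. These span $T^\perp$. An isometry fixing $T^\perp$ pointwise sends $\Phi$ to $\Phi+cT$ for some $c$, and $\Phi^2=0$ forces $c=0$. Now apply Theorem \ref{known}(3).
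\end{proof}

\section{Minimal surfaces of general type with $p_g=0$, $6\le K^2\le 7$}

\subsection{$K^2=7$ case}

Fix a point $a\in C$ of order four and a point $l\neq 2a$ of order two. Then $l'=2a-l$ has order two and $l'\neq l$. Let $Z,W,\psi$ be attached to $l$ as in \S\ref{sec:W}.

The elliptic curve $\{\psi=1\}$ is invariant under $\iota$ and under $v\mapsto -v$. Since $\iota$ acts by $-1$ on its differentials, it contains four fixed points of $\iota$, and these form two pairs $\pm v$. After renumbering, the corresponding member of $|2T|$ is $2F+P_1+P_2$, where $F$ is an irreducible curve.

Let $x\in C$ be any point with $4x\ne0$. Let $\sigma\subset Z$ be the graph of a rational section $s$ of $L$ with divisor $(a)-(a-l)$. It is linearly equivalent to the sum of $Z_\infty$ and the fibre over $a$. So $\sigma^2=2$, and its normal bundle is $\OO_C((a)+(a-l))$. The curve $\iota\sigma\neq\sigma$ is the graph of a section $s'$ with divisor $(l-a)-(-a)$. Multiplying $s$ by a constant $c$ divides $s'$ by $c$, so we may assume that $s(x)=s'(x)$. Call this point $p$. As $\sigma\cdot\iota\sigma=2$, the two curves meet exactly at $p$ and $\iota p$, and they do so transversally.

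Let $\widetilde Z$ be the blow-up of $Z$ at $p$ and $\iota p$. Contract the strict transforms of the fibres over $x$ and $-x$ to points $p'$ and $\iota p'$ of a ruled surface $Z'$. On $Z'$ the curves $\sigma$ and $\iota\sigma$ become disjoint sections exchanged by $\iota$. The normal bundle of the first is
$$\OO_C((a)+(a-l)-(x)-(-x))\cong\OO_C((l')-(0)).$$
Hence $(Z',\iota)$ is a pair as in \S\ref{sec:W} for the point $l'$. Let $W'$ and $\psi'$ be the corresponding surface and morphism.

\begin{lemma}
We have $\psi(p)\ne\psi(\iota p)$ and $\psi'(p')\neq\psi'(\iota p')$.
\end{lemma}
\begin{proof}
The fibre $\Xi$ of $\psi$ through $p$ is the \'etale double covering of $C$ defined by $l$, and $\Xi\cdot\sigma=\Xi\cdot\iota\sigma=2$. If it contained $\iota p$, its transform on $Z'$ would be disjoint from those of $\sigma$ and $\iota\sigma$. It would then be a fibre of $\psi'$, that is, the double covering defined by $l'$. This contradicts $l\ne l'$. The second assertion is symmetric, with the transforms of $Z_0,Z_\infty$ in place of $\sigma,\iota\sigma$.
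\end{proof}

So $\Xi$ is disjoint from $\iota\Xi$. It maps isomorphically onto a smooth member of $|-2K_W|$ which misses the nodal curves. The same holds on $W'$ for the fibre of $\psi'$ through $p'$.

Put $Y=\widetilde Z/\iota$, and let $V$ be its minimal resolution. It is the blow-up of $W$ at the image $\bar p$ of $p$, with exceptional curve $B_3$. It is also the blow-up of $W'$ at the image of $p'$, with exceptional curve $B_4$. Let $B_2$ and $B_1$ be the strict transforms of the above members of $|-2K_W|$ and $|-2K_{W'}|$, respectively. We have $K_V\sim -T+B_3$ and
$$B_4\sim\Phi-B_3,\qquad B_2\sim 2T-B_3,\qquad B_1\sim-2K_V+B_4\sim 2T+\Phi-3B_3.$$
The four curves are disjoint from the eight nodal curves. With indices modulo four,
\begin{equation}\label{square}
B_i^2=-1,\qquad B_iB_{i+1}=1,\qquad B_iB_{i+2}=3.
\end{equation}

\begin{lemma}\label{norm}
Let $\lambda=\OO_{B_2}(B_1+B_2)\in\Pic^0(B_2)$. The norm of $\lambda$ under $u:B_2\cong\Xi\to C$ is the point $-4x\in C=\Pic^0(C)$. In particular, $\lambda$ is torsion if and only if $x$ is. Moreover $B_1\cap B_2\cap B_3=\emptyset$.
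\end{lemma}
\begin{proof}
The divisor $B_2+B_3\sim 2T$ is trivial on $B_2$. Hence
$$\lambda\cong\OO_{B_2}(B_1-B_3)\cong\OO_{B_2}(\Phi-4B_3)\cong u^*\OO_C((x)+(-x))\otimes\OO_\Xi(-4p).$$
Its norm is the class of $2(-x)-2(x)$, which is the point $-4x$. The norm map is an isogeny, which gives the second assertion. Finally $\lambda$ is nontrivial, since $4x\ne0$. So the points $B_1\cap B_2$ and $B_3\cap B_2$ are different.
\end{proof}

\begin{proposition}
Put $\NN=P_1+P_2+P_3+P_4$ and
$$D_1=B_1+P_1+P_2,\qquad D_2=B_2+P_3,\qquad D_3=B_3+P_4.$$
The associated surface $X_x$ is a smooth minimal surface of general type with $p_g=0$, $K^2=7$ and $\rho(X_x)=\rho(Y)=3$.
\end{proposition}
\begin{proof}
The relations $P_i\sim\Phi-2e_i$ show that each $D_j+D_k$ is divisible by two. We have $M\sim 2T+B_4$ and $MB_4=3$. So $M$ is nef and $M^2=7=K_V^2+8$.

The divisor $K_V+L_i$ has degree $-1$ on each nodal curve in $D_j+D_k$. Subtracting these fixed curves leaves, for $i=1,2,3$,
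$$B_3-\tfrac12(P_3+P_4),\qquad e_4-\tfrac12(P_1+P_2),\qquad F+e_3-B_3.$$
The first two classes are not effective, because $|2B_3|=\{2B_3\}$ and $|2e_4|=\{2e_4\}$. On $W$ we have $F^2=-2$ and $Fe_3=1$. So $F+e_3$ has negative definite support and is the only member of its linear system. It does not contain $\bar p$, so the third class is not effective either. Lemma \ref{cover} applies.
\end{proof}

\begin{theorem}\label{seven}
The cone $\Eff(X_x)$ is generated by the preimages of $B_1,\dots,B_4$. These are the negative curves of $X_x$, of types $(-1,3)$, $(-1,2)$, $(-1,1)$, $(-4,2)$. The surface $X_x$ is a Mori dream surface if and only if $x$ is torsion.
\end{theorem}
\begin{proof}
By Lemma \ref{finite} we may work on $Y$. By \eqref{square}, the divisor $B_i+B_{i+1}$ is nef, orthogonal to $B_i$ and $B_{i+1}$, and positive on the other two curves. So these four nef divisors generate the dual of the cone spanned by the $B_i$. It follows that they generate $\Nef(Y)$ and that the $B_i$ generate $\Eff(Y)$. The types follow by adjunction, since $B_1,B_2,B_3$ are branch curves, $B_4$ is not, and $MB_i=5,3,1,3$.

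The divisors $B_2+B_3$, $B_3+B_4$ and $B_4+B_1$ are fibres of morphisms to $\PP^1$. Hence $Y$ is a Mori dream surface if and only if $B_1+B_2$ is semiample. If it is semiample, then $\lambda$ is torsion, and so is $x$ by Lemma \ref{norm}.

Conversely, suppose that $x$ is torsion. The preimages of $B_1$ and $B_2$ in $\widetilde Z$ each consist of two disjoint copies of the curve, and $B_1\cap B_2$ is one point. So $B_1+B_2$ pulls back to a disjoint union $\Delta+\iota\Delta$ with $\Delta\cong B_1\cup B_2$ and $\Delta^2=0$. The divisor $\Delta-\iota\Delta$ has square zero and is orthogonal to an $\iota$-invariant ample class. By the Hodge index theorem it is numerically trivial. It is therefore the pull-back of some $\mu\in\Pic^0(C)$.

Its restriction to the copy of $B_2$ in $\Delta$ is $\lambda$, which is torsion. Hence $\mu$ is torsion, and $m\Delta\sim m\,\iota\Delta$ for some $m>0$. As these divisors are disjoint, $\Delta+\iota\Delta$ is semiample. Taking norms shows that $B_1+B_2$ is semiample.
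\end{proof}

When $x$ runs through a small disc $U$ containing no $4$-torsion point, the data vary holomorphically and the branch divisor keeps normal crossings. So the $X_x$ form a smooth family over $U$.

\subsection{$K^2=6$ case}

Let $l_0\in C$ be a point of infinite order and take $V=W=W(C,l_0)$. By Lemma \ref{nontorsion} there are $(-1)$-curves
$$\Gamma_m\sim e_4+m(m+1)T-mN_4\quad(m\geq 0),\qquad \Gamma'\sim e_4+4T-P_4.$$
They are disjoint from $\NN=P_1+P_2+P_3$, and $\Gamma_1\Gamma'=\Gamma_1e_4=0$.

\begin{proposition}
Put
$$D_1=\Gamma_1+\Gamma'+P_1+P_2,\qquad D_2=N_4+P_3,\qquad D_3=N_4'.$$
Then $D$ has normal crossings, and the associated surface is a smooth minimal surface of general type with $p_g=0$ and $K^2=6$.
\end{proposition}
\begin{proof}
We have $D_2\cap D_3=\emptyset$. The divisors $D_2+D_3=P_3+P_4$ and $D_1+D_3\sim 2\Gamma_1+2T+P_1+P_2$ are divisible by two, and hence so is $D_1+D_2$. The divisor $M\sim\Gamma_1+e_4+2T$ has degrees $1,1,2$ on $\Gamma_1,e_4,T$. So it is nef and $M^2=6=K_W^2+6$.

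The class $K_W+L_1$ is not effective, since it has degree $-2$ on $\Phi$. Subtract from $K_W+L_2$ and $K_W+L_3$ the components of $\NN$ on which they have degree $-1$. This leaves
$$\Gamma_1-\tfrac12(P_1+P_2),\qquad e_4+2T-\tfrac12(P_1+P_2+P_3+P_4).$$
Both classes have square $-3$, degree one on $T$, and nonnegative degree on the nodal curves. By Lemma \ref{nontorsion} they are not effective. Lemma \ref{cover} applies.
\end{proof}

Let $l$ vary in a small disc $U$ around $l_0$. The surfaces $W(C,l)$ and their eight nodal curves form a smooth family. The $(-1)$-curves $\Gamma_1,\Gamma'$ extend to the nearby fibres by Kodaira's stability theorem \cite{Ko}. After shrinking $U$, the branch divisor has normal crossings for all $l\in U$. We get a smooth family $X_l$ of minimal surfaces of general type with $p_g=0$ and $K^2=6$. Each $X_l$ is finite over the contraction $Y_l$ of $\NN\subset W(C,l)$, and $\rho(X_l)=4=\rho(Y_l)$.

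\begin{theorem}\label{six}
If $l\in U$ is not torsion, then $X_l$ has infinitely many negative curves, and $\overline{\Eff}(X_l)$ is not polyhedral. If $l\in U$ is torsion, then $X_l$ is a Mori dream surface. The number of its negative curves tends to infinity as $l$ tends to $l_0$.
\end{theorem}
\begin{proof}
For non-torsion $l$, the curves $\Gamma_m$ exist on $W(C,l)$. By Lemma \ref{finite} they give infinitely many negative curves on $X_l$, and these span distinct extremal rays of $\overline{\Eff}(X_l)$. For torsion $l$, combine Lemma \ref{torsion}, Theorem \ref{known}(2) and Lemma \ref{finite}. The last assertion holds because any finite set of the $(-1)$-curves $\Gamma_m\subset W(C,l_0)$ extends over a neighbourhood of $l_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
The families are those of Theorems \ref{seven} and \ref{six}. The preimage of a constructible set under a holomorphic map from a disc is either discrete or has discrete complement. The set of torsion points in $U$ has neither property.
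\end{proof}

This also proves (1) and (2) of Theorems \ref{Main} and \ref{negative}.

\section{Minimal surfaces of general type with $p_g=0$, $2\le K^2\le 5$}\label{sec:25}

\subsection{Smoothing a node of a bidouble covering}

Suppose that $E,E'$ are disjoint $(-1)$-curves on a smooth rational surface $V$ and that $N$ is a nodal curve with $EN=E'N=1$. Then $E+N+E'$ is a fibre of a conic bundle $\theta:V\to\PP^1$, say the fibre over $0$.

\begin{proposition}\label{smoothing}
Let $X\to Y$ be associated with $(V,D_i,\NN)$. Suppose that $X$ is a smooth minimal surface of general type with $p_g=0$ and $\rho(X)=\rho(Y)$. Suppose also that $D$ contains a chain $E+N+E'$ as above such that
\begin{enumerate}
\item $N\subset D_1$ and $E,E'\subset D_2$;
\item $E$ and $E'$ are the only components of $D-N$ meeting $N$;
\item both $E$ and $E'$ meet $D_1-N$.
\end{enumerate}
Then $X$ has arbitrarily small deformations $X'$ for which $\overline{\Eff}(X')$ is not polyhedral.
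\end{proposition}
\begin{proof}
\emph{The deformation.} Let $Y'$ be obtained from $Y$ by contracting $N$ to a node $y_0$. The curves of $\NN$ are disjoint from $E+N+E'$, so $\theta$ descends to $Y'$. Write $\CC(X)=\CC(V)(\sqrt g,\sqrt h)$, where $g$ has odd order exactly along $D_1+D_3$, and $h$ exactly along $D_2+D_3$. For small $t$, let $X_t$ be the normalization of $Y'$ in
$$\CC(V)\Big(\sqrt g,\ \sqrt{h(\theta-t)/\theta}\Big).$$
For $t\neq0$ the branch divisors on $V$ are
$$D_1^t=D_1-N,\qquad D_2^t=D_2-E-E'+\theta^{-1}(t),\qquad D_3^t=D_3+N.$$
They are smooth, because $D_2-E-E'$ lies in fibres of $\theta$ other than $\theta^{-1}(0)$ and $N\cap D_3=\emptyset$. For small $t\neq 0$ their sum has normal crossings, and the curves of $\NN+N$ are connected components of it. So $X_t$ is smooth.

Away from $y_0$ the branch divisors vary smoothly with normal crossings, also at $t=0$. Near $y_0$, write $Y'=\CC^2/\pm1$ with coordinates $\xi,\eta$ such that $\theta=\xi\eta$. Then $\sqrt g$ defines the covering $\CC^2\to\CC^2/\pm1$. The function $gh/\theta$ has even order along every curve in a simply connected neighbourhood of $N$, so it is a square there. Hence $X_t$ is given over a neighbourhood of $y_0$ by
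$$\omega^2=\xi\eta-t.$$
Thus $X_0$ has a single node, its minimal resolution is $X$, and the $X_t$ smooth the node. By simultaneous resolution, $X_t$ is a small deformation of $X$ for $t\ne0$. It is therefore minimal of general type with the same $p_g$ and $K^2$, and
\begin{equation}\label{jump}
\rho(X_t)=\rho(X)=\rho(Y')+1.
\end{equation}

\emph{The fibres.} Fix a small $t\neq0$. Let $A$ be a component of the fibre of $X_t\to\PP^1$ over a point $s$. We claim that $(A-\gamma A)^2=0$ for all $\gamma\in G$.

If $s\ne0,t$, then $(\theta-t)/\theta$ is the square of a unit over a small disc around $s$. Over this disc, $X_t$ and $X$ are $G$-equivariantly isomorphic. The claim follows because $G$ acts trivially on $N^1(X)=N^1(Y)$.

If $s=t$, then the reduced fibre is fixed pointwise by $\gamma_2$, so it is smooth. Its components are disjoint and have square zero.

If $s=0$, then $A$ lies over $E$ or $E'$, say over $E$. This curve is no longer a branch curve. It meets $D_1^t$ by (3), and it meets $N\subset D_3^t$. Both intersections are transversal and take place at smooth points of the branch divisor. So the monodromy of the covering over $E$ contains $\gamma_1$ and $\gamma_3$. The preimage of $E$ is irreducible, and $\gamma A=A$.

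This proves the claim. Since $A-\gamma A$ is orthogonal to a $G$-invariant ample class, the Hodge index theorem gives $A\equiv\gamma A$. So this ample class and all components of fibres lie in $N^1(X_t)^G=N^1(Y')$. By \eqref{jump} they do not span $N^1(X_t)$. Theorem \ref{known}(4), applied to the Stein factorization of $X_t\to\PP^1$, shows that $\overline{\Eff}(X_t)$ is not polyhedral.
\end{proof}

\subsection{$K^2=5$ case}

Let $W=W(C,l)$ with $l$ not torsion. By Lemma \ref{nontorsion} there are $(-1)$-curves
$$A\sim e_4+T-N_3',\qquad E\sim e_3+2T-P_4,\qquad E'\sim e_3+T-N_4.$$
Computing intersection numbers shows that they are disjoint from each other, from $e_4$, and from $\NN=P_1+P_2$. Their degrees on the other nodal curves are as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|c|} \hline
$\cdot$ & $N_3$ & $N_3'$ & $N_4$ & $N_4'$ \\
\hline $A$ & 0 & 2 & 1 & 1 \\
\hline $E$ & 1 & 1 & 2 & 2 \\
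\hline $E'$ & 1 & 1 & 2 & 0 \\
\hline
\end{tabular}
\end{center}

\medskip

Let $V$ be obtained from $W$ by contracting $e_4$. The class $H=-K_V$ pulls back to $T+e_4$, which is nef of square one. So $V$ is a weak del Pezzo surface. The images $B,B'$ of $N_4,N_4'$ are $(-1)$-curves which meet only at the image of $e_4$. On $V$ we have
$$B+B'\sim\Phi,\quad A\sim H-N_3',\quad E\sim e_3+2H-\Phi,\quad E'\sim e_3+H-B.$$

\begin{theorem}\label{five}
Put
$$D_1=N_3+B,\qquad D_2=A+E+E'+\NN,\qquad D_3=N_3'+B'.$$
The associated surface $X$ is a smooth minimal Mori dream surface of general type with $p_g=0$ and $K^2=5$. It has small deformations whose pseudo-effective cones are not polyhedral.
\end{theorem}
\begin{proof}
The only point of $D_1\cap D_3$ is the image of $e_4$, and it is not on $D_2$. The relations above give
\begin{gather*}
D_1+D_3\sim2(\Phi-e_3),\\
D_1+D_2\sim 2H+2A+\NN,\qquad D_2+D_3\sim 2H+2E'+\NN.
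\end{gather*}
These classes are divisible by two. The class $K_V+L_2$ has degree $-2$ on $\Phi$, so it is not effective. The systems $|2(K_V+L_3)|$ and $|2(K_V+L_1)|$ contain $2A+\NN$ and $2E'+\NN$. These divisors are supported on disjoint negative curves, so they are the only members. Neither is twice an effective divisor. Hence $|K_V+L_i|=\emptyset$ for all $i$.

Next, $M\sim 2E'+N_3+B\sim H+(E'+N_3+e_3)$. Since $E'e_3=0$, the divisor in parentheses is a fibre of a conic bundle. So $M$ is nef and $M^2=5=K_V^2+4$, and Lemma \ref{cover} applies. As $V$ is a Mori dream surface, so are $Y$ and $X$, by Theorem \ref{known}(2) and Lemma \ref{finite}. The table shows that the chain $E+N_3+E'$ satisfies the hypotheses of Proposition \ref{smoothing}.
\end{proof}

\subsection{Burniat surfaces with $2\le K^2\le 4$}

We recall the construction (see \cite{BC} and \cite[\S 4.3]{KL}). Take a triangle $p_1p_2p_3$ in $\PP^2$, and through each vertex two lines other than the sides. A point lying on three of these six lines is called a triple point. For a Burniat surface $X$ there are $6-K_X^2$ triple points. Let $V$ be the blow-up of $\PP^2$ at the vertices and the triple points. The divisor $D_i$ consists of the strict transforms of $\overline{p_ip_{i+1}}$ and of the two chosen lines through $p_i$, together with the exceptional curve over $p_{i+2}$. Then $X$ is associated with $(V,D_i,0)$. The surface $V$ is a weak del Pezzo surface with $\rho(V)=\rho(X)$, so $X$ is a Mori dream surface \cite{KL}.

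\begin{theorem}\label{burniat}
Let $X$ be a Burniat surface with $K^2=2$ or $3$, or one of nodal type with $K^2=4$. Then $X$ has small deformations whose pseudo-effective cones are not polyhedral.
\end{theorem}
\begin{proof}
In these cases one of the six lines contains two triple points. After a cyclic renumbering, it passes through $p_1$. Its strict transform $N\subset D_1$ is a nodal curve. Let $E$ be the exceptional curve over $p_1$, and let $E'$ be the strict transform of $\overline{p_2p_3}$. These are disjoint $(-1)$-curves in $D_2$, and each meets $N$ once.

Our line meets the four chosen lines through $p_2$ and $p_3$ at the two triple points, which have been blown up. So $N$ meets no other component of $D$. Finally, $E$ meets the strict transform of $\overline{p_1p_2}$, and $E'$ meets the exceptional curve over $p_3$. Both of these lie in $D_1-N$. Proposition \ref{smoothing} applies.
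\end{proof}

Theorems \ref{five} and \ref{burniat} prove (3) and (4) of Theorem \ref{Main}.

\section{Numerical Godeaux surfaces}

Let $\zeta$ be a primitive fifth root of unity. Let $\ZZ/5\ZZ$ act on $\PP^3$ by $(x:y:z:w)\mapsto(\zeta x:\zeta^{-1}y:\zeta^2z:w)$. Its fixed points are the four coordinate points, so it acts freely on each of the quintics
\begin{equation}\label{pencil}
z^5=4(x^5+y^5)-3w^5+t(10xyw^3-15x^2y^2w),\qquad t\in\CC.
\end{equation}
If the quintic has at worst rational double points, the minimal resolution $X_t$ of the quotient is a minimal surface of general type with $K^2=\chi=1$ and $p_g=q=0$.

For $t=0$ we have the Fermat quintic, up to a scaling of the coordinates, and $X_0$ is the classical Godeaux surface. In particular, all but finitely many of the quintics are smooth. We show below that the quintic with $t=1$ has only rational double points. By simultaneous resolution, $X_0$ and $X_1$ are then deformation equivalent.

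\subsection{A Godeaux surface with an $E_8$ configuration}

Let $f$ be the right hand side of \eqref{pencil} for $t=1$. It defines the classical plane quintic with five cusps.

\begin{lemma}\label{E8}
The curve $f=0$ is irreducible. The singular locus of the surface $z^5=f$ is the orbit of $(1:1:0:1)$, and it consists of $E_8$ points.
\end{lemma}
\begin{proof}
The singular points of the surface are those of the plane curve $z=f=0$. None lies on $w=0$, so put $w=1$. Since $xf_x-yf_y=20(x^5-y^5)$, the group moves every singular point to the line $x=y$. On this line $f=(x-1)^3(8x^2+9x+3)$, whose only multiple root is $x=1$. In the local coordinates $s=xy-1$ and $u=x^{5/2}-y^{5/2}$ at $(1,1)$ we have
\begin{equation}\label{local}
f=4u^2+8(1+s)^{5/2}-15(1+s)^2+10(1+s)-3=4u^2+\tfrac52s^3+O(s^4).
\end{equation}
This is a cusp of the curve and an $E_8$ point of the surface. A plane curve whose singularities are all cusps is irreducible.
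\end{proof}

Let $A_1,\dots,A_8\subset X_1$ be the exceptional curves, where $A_1,\dots,A_7$ form a chain and $A_8$ meets $A_5$. The orders of $z,s,u$ along them are the standard ones for an $E_8$ point.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|} \hline
 & $A_1$ & $A_2$ & $A_3$ & $A_4$ & $A_5$ & $A_6$ & $A_7$ & $A_8$ \\
\hline $z$ & 2 & 3 & 4 & 5 & 6 & 4 & 2 & 3 \\
\hline $s$ & 2 & 4 & 6 & 8 & 10 & 7 & 4 & 5 \\
\hline $u$ & 3 & 6 & 9 & 12 & 15 & 10 & 5 & 8 \\
\hline
\end{tabular}
\end{center}

\medskip

Let $A_0\subset X_1$ be the strict transform of the image of $\{z=0\}$. It is irreducible by Lemma \ref{E8}. A semi-invariant form of degree $d$ defines a divisor on $X_1$ which is numerically equivalent to $dK$, where $K=K_{X_1}$. Thus
$$K\equiv A_0+2A_1+3A_2+4A_3+5A_4+6A_5+4A_6+2A_7+3A_8.$$
It follows that $KA_0=1$, $A_0A_1=1$, $A_0A_j=0$ for $j\geq2$, and $A_0^2=-1$.

\begin{theorem}\label{godeauxyes}
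The surface $X_1$ is a Mori dream surface. Its effective cone is generated by $A_0,\dots,A_8$, and these are all its negative curves.
\end{theorem}
\begin{proof}
The curves $A_0,\dots,A_8$ form a basis of $N^1(X_1)$. Let $H_0,\dots,H_8$ be the dual basis. It suffices to show that every $H_i$ is semiample, for then the $A_i$ generate $\Eff(X_1)$ and the $H_i$ generate $\Nef(X_1)$. The class $H_0\equiv K$ is semiample.

Consider the invariant forms $xy-w^2$ and $2wz^5-5(xy-w^2)^3$. Neither vanishes on $A_0$. By \eqref{local} the second is $8u^2+O(s^4)$ near the singular point. So by the table its orders along $A_1,\dots,A_8$ are those of $u^2$. Let $S$ and $S'$ be the strict transforms of the two divisors on $X_1$. They contain no $A_i$, and the table gives $S\equiv H_7$ and $S'\equiv 2H_8$.

Put $\Lambda=A_0+\dots+A_5$. Intersecting with each $A_j$ verifies the following relations, where $1\le i\le 4$:
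\begin{align*}
H_7&\equiv S\equiv 2\Lambda+A_6+A_8,\\
H_8&\equiv \tfrac12S'\equiv 3\Lambda+2A_6+A_7+A_8,\\
H_6&\equiv 2H_7+A_7\equiv H_8+\Lambda+A_8,\\
H_5&\equiv 3H_7+A_6+2A_7\equiv 2H_8+A_8,\\
H_i&\equiv H_{i-1}+A_0+\dots+A_{i-1}\\
&\equiv\tfrac{i+1}6H_5+\sum_{j=i+1}^5(j-i)A_j+(5-i)\big(\tfrac23A_6+\tfrac13A_7+\tfrac12A_8\big).
\end{align*}
They are $\QQ$-linear equivalences, because $q=0$.

Take the classes in the order $H_7,H_8,H_6,H_5,H_1,H_2,H_3,H_4$. Each is written in two ways as the sum of a class already known to be semiample (possibly zero) and an effective $\QQ$-divisor. The two effective divisors have no common component. So the stable base locus is finite, and the class is semiample by the Zariski--Fujita theorem \cite[Remark 2.1.32]{La}.
\end{proof}

\subsection{The classical Godeaux surface}

After rescaling and reordering the coordinates, $X_0$ is the quotient of $\sum_{i=1}^4x_i^5=0$ by $x_i\mapsto\zeta^ix_i$. The Fermat quintic is not a Mori dream surface \cite{FPP}, but this does not imply the same for its quotient.

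On the plane $\sum x_i=0$ we have $6\sum x_i^5=5(\sum x_i^2)(\sum x_i^3)$. So this plane cuts the quintic in a smooth conic $Q$ and three lines
$$\ell_P=\{x_i+x_j=x_k+x_l=0\},$$
one for each partition $P=\{ij|kl\}$ of $\{1,2,3,4\}$ into pairs. Let $g\in(\ZZ/5\ZZ)^4$ act by $x_i\mapsto\zeta^{g_i}x_i$. For $n\in\ZZ/5\ZZ$, let $C_n\subset X_0$ be the image of the translate of $Q$ by $(n,0,0,n)$.

\begin{lemma}
The curves $C_n$ are five pairwise disjoint irreducible rational curves with $C_n^2=0$ and $K_{X_0}C_n=2$.
\end{lemma}
\begin{proof}
For $P=\{ij|kl\}$ put $\varepsilon_P(g)=\ell_P\cdot g\ell_P$. This is $-3$, $1$ or $0$ according as both, one or none of the equalities $g_i=g_j$ and $g_k=g_l$ hold. Put $\delta_P(g)=1$ if $g_i+g_j=g_k+g_l$, and $\delta_P(g)=0$ otherwise. If $P',P''$ are the other two partitions, then $\ell_{P'}\cdot g\ell_{P''}=\delta_P(g)$. As $Q+\sum_P\ell_P$ is a hyperplane section, we obtain
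$$Q\cdot gQ=-1+\sum_P\big(\varepsilon_P(g)+2\delta_P(g)\big).$$
For $g=m(1,2,3,4)+n(1,0,0,1)$ the values are as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|} \hline
 & $\sum\varepsilon_P$ & $\sum\delta_P$ & $Q\cdot gQ$ \\
\hline $m=0,\ n=0$ & $-9$ & 3 & $-4$ \\
\hline $m\ne0,\ n=0$ & 0 & 1 & 1 \\
\hline $m=0,\ n\ne0$ & $-3$ & 2 & 0 \\
\hline $m\ne0,\ n\ne0$ & 1 & 0 & 0 \\
\hline
\end{tabular}
\end{center}

\medskip

In the last row, $g$ is a nonzero multiple of $(2,2,3,0)$, $(3,2,3,1)$, $(4,2,3,2)$ or $(0,2,3,3)$. The table shows that the $25$ conics $gQ$ are distinct. Summing over $m$ gives $C_nC_{n'}=0$ for all $n,n'$. Finally $K_{X_0}C_n=\deg Q=2$.
\end{proof}

\begin{theorem}\label{godeauxno}
The cone $\overline{\Eff}(X_0)$ is not polyhedral. In particular, the classical Godeaux surface is not a Mori dream surface.
\end{theorem}
\begin{proof}
By the Hodge index theorem the $C_n$ are numerically equivalent. Since $q=0$, suitable multiples of them are linearly equivalent. So there is a fibration $X_0\to\PP^1$ with connected fibres, five of which are the divisors $dC_n$ for some integer $d\ge 1$. A general fibre has topological Euler number $-2d$. Writing $F_s$ for the fibres, we have
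$$11=e(X_0)=-4d+\sum_s\big(e(F_s)+2d\big).$$
The first Betti number of $F_s$ is at most that of a general fibre \cite[III.11]{BHPV}. Hence a fibre with $n_s$ components contributes at least $n_s-1$ to the sum. Each $C_n$ is rational of arithmetic genus two, so $e(C_n)\ge0$. These five irreducible fibres contribute at least $10d$. Therefore
$$\sum_s(n_s-1)\le 11-6d\le5<7=\rho(X_0)-2,$$
and Theorem \ref{known}(4) gives the result.
\end{proof}

Theorems \ref{godeauxyes} and \ref{godeauxno} complete the proofs of Theorems \ref{Main} and \ref{negative}.

\section{Discussions}

\subsection{Fake quadrics}

The ranges in Corollary \ref{range} are exact, and no pair as in Theorem \ref{Main} exists for $K^2=9$. The case $K^2=8$ is not decided here. Both kinds of surfaces occur there, but those of \cite{KL,FL} are not deformation equivalent to those of \cite{CCCK}.

\begin{question}
Is every deformation of a Mori dream fake quadric again a Mori dream surface?
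\end{question}

\subsection{Non-polyhedral cones}

Theorem \ref{Main} gives a non-polyhedral pseudo-effective cone for each $1\le K^2\le 6$. For $K^2\ge8$ this cone is always polyhedral, because $\rho\le2$. Our surfaces with $K^2=7$ have polyhedral effective cones, so one value remains.

\begin{question}
Is the pseudo-effective cone of every minimal surface of general type with $p_g=0$ and $K^2=7$ polyhedral?
\end{question}

\end{document}
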